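\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PW}{\textsc{Possible Winner}}
\newcommand{\AC}{\textsc{Control by Adding Candidates}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{0.94\textwidth}{%
Problem #1:\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\end{center}}

\title{Possible winners with a fixed number of voters:\\ dichotomies for Borda and Maximin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

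\begin{abstract}
Suppose that each voter of an election has revealed only a partial order over the candidates. The \PW{} problem is to decide whether these orders can be completed so that a given candidate wins. We determine its complexity under the Borda and Maximin voting rules for every fixed number of voters. For Borda, where hardness was known from five voters on, the problem is $\NP$-complete already for two voters. The proof extends to all scoring rules whose top scores are almost equally spaced, whereas the harmonic scoring rule is tractable for any fixed number of voters. For Maximin, the problem is solvable in polynomial time for up to three voters and is $\NP$-complete for four or more. The same threshold governs constructive control of Maximin elections by adding candidates, for which the best known hardness result required ten voters. All results hold both for unique winners and for co-winners.
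\end{abstract}

\section{Introduction}

A hiring panel or a prize jury often has to assess its situation before its members have made up their minds. Each member has compared some pairs of candidates and left others undecided, and the chair would like to know who is still in the running. Konczak and Lang~\cite{KL} formalized this question as the \PW{} problem: given a partial order for each voter, can the orders be extended to rankings under which a distinguished candidate wins?

The problem is $\NP$-complete for most voting rules. The standard reductions, however, create a new voter for every set or clause of the instance they encode, and thus say nothing about a panel with a handful of members and a long list of applicants. The same is true when we aggregate the output of a few search engines or a few evaluation criteria. For such elections, the relevant question is how many voters it takes for the problem to become hard.

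We answer this question for two of the most studied voting rules. Under \emph{Borda}, a candidate collects one point from each voter for each candidate ranked below it. Under \emph{Maximin}, a candidate is judged by the number of votes it receives in its worst pairwise contest.

\head{Related Work.}
Xia and Conitzer~\cite{XC} proved that \PW{} is $\NP$-complete for Borda, Maximin and several other rules if the number of voters is unbounded. In that setting, Betzler and Dorn~\cite{BD} and Baumeister and Rothe~\cite{BR} classified all pure scoring rules, and found Plurality and Veto to be the only nontrivial tractable ones. Dey and Misra~\cite{DM} studied how many undecided pairs per vote are needed for hardness.

Betzler, Hemmann and Niedermeier~\cite{BHN} took the number of voters as a parameter. They showed that \PW{} stays $\NP$-complete with a constant number of voters for Borda, and for $k$-Approval with $k$ in the input. Later, Betzler, Niedermeier and Woeginger~\cite{BNW} and Davies et al.~\cite{DKNW} proved that Borda is $\NP$-hard to manipulate by two voters. The former proof uses three sincere voters. Since a manipulator is a voter whose partial order is empty, it yields the hardness of \PW{} for five voters. We are not aware of any result for Borda with two, three or four voters, or of any hardness result for \PW{} under Maximin with a constant number of voters.

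The number of voters has also been studied for electoral control, a topic introduced by Bartholdi et al.~\cite{BTT}. Faliszewski et al.~\cite{FHH} proved that it is $\NP$-complete to decide whether a candidate can be made the Maximin winner by adding a limited number of candidates. Chen et al.~\cite{CFNT} showed that ten voters suffice for this, which left smaller electorates unresolved. Schlotter and Cechl\'arov\'a~\cite{SC} considered a related problem in which each party nominates one of its members. For unique Maximin winners, they showed it to be tractable with three voters and $\NP$-complete with four.

For the hardness of winner determination itself with few voters, see Bachmeier et al.~\cite{Bach} and the recent results of Peters~\cite{Pet} and Madarasi~\cite{Mad} on Kemeny's rule.

\head{Our contribution.}
We locate the boundary of tractability exactly; see Table~\ref{tab:summary}. Each of our statements holds both when the distinguished candidate has to be the only winner and when it may share the victory.

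\begin{table}[ht]
\centering
\begin{tabular}{llll}
 & Borda & Maximin & Maximin\\
\# voters & possible winner & possible winner & adding candidates\\ \hline
$n=1$ & $\mathsf{P}$ & $\mathsf{P}$ & $\mathsf{P}$\\
$n\in\{2,3\}$ & $\NP$-c (T\ref{thm:borda-hard}) & $\mathsf{P}$ (T\ref{thm:mm-easy}) & $\mathsf{P}$ (T\ref{thm:mm-easy})\\
$n\ge 4$ & $\NP$-c (T\ref{thm:borda-hard}) & $\NP$-c (T\ref{thm:mm-pw}) & $\NP$-c (T\ref{thm:mm-ac})\\ \hline
earlier hardness & $n=5$ \cite{BNW} & $n$ unbounded \cite{XC} & $n=10$ \cite{CFNT}
\end{tabular}
\caption{Complexity for a fixed number $n$ of voters. ``$\NP$-c'' abbreviates ``$\NP$-complete'', and ``T'' refers to a theorem.}
\label{tab:summary}
\end{table}

\begin{theorem}\label{thm:borda}
For a fixed number $n$ of voters, \PW{} for Borda is
\begin{itemize}
\item[(a)] solvable in polynomial time if $n=1$;
\item[(b)] $\NP$-complete if $n\ge2$, even if all but two of the votes are complete.
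\end{itemize}
\end{theorem}

Part~(b) holds for a whole family of scoring rules (Theorem~\ref{thm:borda-hard}). It does not carry over to all rules with strictly decreasing scores: the harmonic rule is tractable for every fixed~$n$ (Theorem~\ref{thm:harmonic}).

\begin{theorem}\label{thm:maximin}
For a fixed number $n$ of voters, \PW{} and \AC{} for Maximin are both
\begin{itemize}
\item[(a)] solvable in polynomial time if $n\le3$;
\item[(b)] $\NP$-complete if $n\ge4$.
\end{itemize}
\end{theorem}

\head{Techniques.}
For Borda, we observe that two voters who both rank each edge of a graph above its endpoints can keep all scores low exactly when the graph has small pathwidth. Our algorithms for Maximin rest on the fact that with three voters, a victory can be certified by at most seven candidates; here we use a theorem of Alon et al.~\cite{ABKKW} on dominating sets. The two hardness proofs for Maximin share a frame of cyclically shifted votes, which treats all $n\ge4$ at once. Inside the frame, we pair up voters who list the same blocks of candidates in opposite orders, following the four-voter profile of Schlotter and Cechl\'arov\'a~\cite{SC}.

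\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$. For a set $S$ of vertices in a graph, $\Gamma[S]$ consists of the vertices of $S$ and their neighbors.

\head{Elections.}
An election has a set $C$ of $m\ge2$ candidates and $n$ votes. A \emph{partial vote} is a strict partial order over~$C$, and it is \emph{complete} if the order is linear. A \emph{completion} of a list of partial votes replaces each of them by one of its linear extensions.

We describe a vote as a sequence of \emph{blocks}, starting from the top. Each candidate of a block is above all candidates of the later blocks. A block may carry a partial order of its own; if it is given simply as a set, then its members are pairwise incomparable. For a set $S$, the block $\fw{S}$ lists $S$ in some fixed linear order, and $\bw{S}$ lists it in the opposite order.

\head{Voting rules.}
A \emph{scoring rule} specifies for each $m$ a vector $s_1\ge\dots\ge s_m$ of rationals, computable in time polynomial in~$m$. A candidate earns $s_t$ points from each vote that ranks it in position~$t$. The \emph{Borda} rule has $s_t=m-t$, and the \emph{harmonic} (or Dowdall) rule has $s_t=1/t$.

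For complete votes, let $N(c,d)$ be the number of votes in which $c$ is above~$d$. The \emph{Maximin} score of $c$ is $\MM(c)=\min_{d\ne c}N(c,d)$.

In the \emph{unique-winner model}, a candidate \emph{wins} if its score exceeds all other scores. In the \emph{co-winner model}, it wins if no score exceeds its own. Statements that name no model apply to both.

\problembox{\PW}{Partial votes over a candidate set $C$, and a candidate $p\in C$.}{Is there a completion in which $p$ wins?}

\problembox{\AC}{Disjoint sets $C$ and $C'$ of registered and unregistered candidates, complete votes over $C\cup C'$, a candidate $p\in C$, and a budget $b$.}{Is there a set $B\subseteq C'$ with $|B|\le b$ such that $p$ wins when the votes are restricted to $C\cup B$?}

For all rules above, both problems are in $\NP$, with the completion or the set $B$ as a certificate.

\section{Borda voting rule}

With one voter, $p$ is a possible Borda winner if and only if the partial vote has no candidate above~$p$. This gives Theorem~\ref{thm:borda}(a). We prove part~(b) in Section~\ref{sec:borda-hard}, and turn to the harmonic rule in Section~\ref{sec:harmonic}.

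\subsection{Two or More Voters}\label{sec:borda-hard}

Our reduction only needs the top of the scoring vector to resemble an arithmetic progression.

\begin{definition}
A scoring rule is \emph{Borda-like} if for each $\ell\ge2$ one can find, in time polynomial in~$\ell$, a number $m\ge\ell$ bounded by a polynomial in $\ell$ such that the scoring vector for $m$ candidates satisfies, for some $g>0$,
\begin{equation}\label{eq:gaps}
g\le s_t-s_{t+1}\le(1+1/\ell)\,g\qquad\text{for all }t\in[\ell-1].
\end{equation}
\end{definition}

Borda is Borda-like, with $m=\ell$. So is the rule $s_t=(m-t)^\gamma$ for each fixed integer $\gamma\ge1$. Indeed, its first $\ell-1$ gaps lie between $\gamma(m-\ell)^{\gamma-1}$ and $\gamma m^{\gamma-1}$, and for $m=2\gamma\ell^2$ the ratio of these bounds is at most $(1-\frac1{2\ell})^{-1}\le1+\frac1\ell$.

\begin{theorem}\label{thm:borda-hard}
For each Borda-like rule and each fixed $n\ge2$, \PW{} is $\NP$-complete for $n$ voters, even if all but two of the votes are complete.
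\end{theorem}

We reduce from the following $\NP$-complete problem~\cite{Len}. The least $k$ for which its answer is ``yes'' is the pathwidth of the graph~\cite{Kin}.

\problembox{\textsc{Vertex Separation}}{A graph $G=(U,E)$ and an integer $k$.}{Is there an ordering $u_1,\dots,u_r$ of $U$ such that $|\Gamma[\{u_1,\dots,u_t\}]|\le t+k$ for each $t\in[r]$?}

\begin{proof}[Proof of Theorem~\ref{thm:borda-hard}]
Let $r=|U|$ and $q=|E|$. We may assume that $G$ has no isolated vertices and that $0\le k<r$. Set
\[
W=n(q+2)\qquad\text{and}\qquad L=W(k+1)+q+n.
\]

\head{Candidates.}
Each edge of $G$ is a candidate, and each vertex of $G$ is represented by $W$ candidates called its \emph{copies}. These $M=Wr+q$ candidates are the \emph{graph candidates}. We add the distinguished candidate $p$ and a set $D$ of $L$ dummies, which makes $\ell=M+L+1$ candidates. Finally, we choose $m$ satisfying~\eqref{eq:gaps} for this~$\ell$, and add a set $D'$ of $m-\ell$ further dummies.

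\head{Preferences.}
Let $Q$ be the partial order on the graph candidates that puts each edge above all copies of its two endpoints, and has no other relations. Let $\widehat U$ be the set of all copies. The votes are
\[
\begin{array}{ll}
\text{vote }1: & p,\ \fw{D},\ Q,\ \fw{D'};\\[2pt]
\text{vote }2: & Q,\ p,\ \fw{D},\ \fw{D'};\\[2pt]
\text{votes }3,\dots,n: & p,\ \fw{E},\ \fw{\widehat U},\ \fw{D},\ \fw{D'}.
\end{array}
\]

\head{Scores.}
Fix a completion. Each dummy is below $p$ in every vote, and each copy is below some fixed edge in every vote. As $p$ and the graph candidates always lie in the first $\ell$ positions, where the scores strictly decrease, dummies score less than~$p$ and each copy scores less than some edge. Hence only the edges have to be compared with~$p$.

For $e\in E$ and $i\in\{1,2\}$, let $a_i(e)$ be the number of graph candidates above $e$ in vote~$i$. Let $\Delta(e)$ be the position of $e$ minus the position of~$p$, summed over all votes. Vote~1 contributes $L+1+a_1(e)$, vote~2 contributes $a_2(e)-M$, and each other vote contributes a number in~$[q]$. Therefore
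\begin{equation}\label{eq:delta}
\Delta(e)=n+1+a_1(e)+a_2(e)-W(r-k-1)+\rho(e),\qquad\text{where }0\le\rho(e)\le(n-2)q.
\end{equation}
By~\eqref{eq:gaps}, for any positions $t,t'\in[\ell]$ the value $(s_t-s_{t'})/g$ differs from $t'-t$ by less than~$1$. So $p$ scores more than $e$ if $\Delta(e)\ge n$, and less than $e$ if $\Delta(e)\le-n$.

We now show that $(G,k)$ is a ``yes''-instance if and only if $p$ is a possible winner. Given an ordering of~$U$, we write $S_t=\{u_1,\dots,u_t\}$.

\head{Direction ``$\Longrightarrow$'':}
Let $u_1,\dots,u_r$ satisfy $|\Gamma[S_t]|\le t+k$ for each~$t$. Define the \emph{index} of an edge as the least $t$ such that $u_t$ is one of its endpoints. In vote~1, we complete $Q$ by listing, for $t=1,\dots,r$, the edges of index $t$ and then the copies of~$u_t$. In vote~2, we list the edges by non-increasing index, and insert the copies of each vertex after the last edge incident to it, but before the next edge. Both lists extend~$Q$.

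Consider an edge $e$ of index~$t$. In vote~1, the copies of $u_1,\dots,u_{t-1}$ are above~$e$. All edges incident to a vertex outside $\Gamma[S_t]$ have index greater than~$t$, so the copies of such a vertex are above $e$ in vote~2. Thus
\[
a_1(e)+a_2(e)\ge W(t-1)+W(r-t-k)=W(r-k-1).
\]
By~\eqref{eq:delta} we get $\Delta(e)\ge n+1$. Hence $p$ is the unique winner.

\head{Direction ``$\Longleftarrow$'':}
Take a completion in which no candidate scores more than~$p$. Order the vertices as $u_1,\dots,u_r$ according to the positions of their highest copies in vote~1. Suppose that $|\Gamma[S_t]|\ge t+k+1$ for some~$t$. Among the edges with an endpoint in~$S_t$, let $e$ be the highest in vote~2.

In vote~1, the edge $e$ is above the highest copy of some $u_j$ with $j\le t$, and therefore above all copies of $u_t,\dots,u_r$. This yields $a_1(e)\le W(t-1)+q-1$.

Since $G$ has no isolated vertices, each vertex of $\Gamma[S_t]$ lies on an edge with an endpoint in~$S_t$. By the choice of~$e$, all copies of these vertices are below $e$ in vote~2. This yields $a_2(e)\le W(r-t-k-1)+q-1$.

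Substituting both bounds into~\eqref{eq:delta}, we obtain
\[
\Delta(e)\le n+1-W+2(q-1)+(n-2)q=-n-1.
\]
So $e$ scores more than~$p$, a contradiction. Hence $|\Gamma[S_t]|\le t+k$ for each $t\in[r]$.
\end{proof}

\subsection{The Harmonic Rule}\label{sec:harmonic}

Some condition on the spacing of the scores is needed in Theorem~\ref{thm:borda-hard}, unless $\mathsf{P}=\NP$.

\begin{theorem}\label{thm:harmonic}
For each fixed number $n$ of voters, \PW{} for the harmonic rule is solvable in polynomial time.
\end{theorem}

\begin{proof}
The top candidate of the first vote has score at least~$1$, while a candidate that is never in the first $n$ positions has score at most $n/(n+1)$. So whether $p$ wins is determined by the positions of $p$ and of the at most $n^2$ candidates that appear among the first $n$ positions of some vote. There are $m^{O(n^3)}$ ways to choose these candidates and their positions in all votes. For each choice that makes $p$ win, we test whether every partial vote has a linear extension with the prescribed positions.

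The test is a standard scheduling argument. Give each candidate a window $[\lambda(c),\mu(c)]$ of allowed positions, which is either its prescribed position or $[1,m]$. Whenever $c$ is above $c'$ in the partial vote, raise $\lambda(c')$ to at least $\lambda(c)$ and lower $\mu(c)$ to at most $\mu(c')$, until nothing changes. This excludes no valid extension. Then look for a perfect matching of the candidates to positions within their windows. Such a matching is clearly necessary. It is also sufficient: if it places a comparable pair in the wrong order, then exchanging the two candidates respects both windows, and decreases the number of inversions relative to a fixed linear extension of the vote.
\end{proof}

\section{Maximin voting rule}

We prove the two parts of Theorem~\ref{thm:maximin} in Sections~\ref{sec:mm-easy} and~\ref{sec:mm-hard}, respectively.

\subsection{At Most Three Voters}\label{sec:mm-easy}

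Consider an election with complete votes. We call a set $D$ of candidates with $p\in D$ a \emph{certificate} for~$p$ if for each $c\ne p$ there is some $d\in D\setminus\{c\}$ with $N(c,d)\le\MM(p)$. In the unique-winner model we require the inequality to be strict. Clearly, $p$ wins if and only if it has a certificate.

We shall use the following theorem of Alon et al.~\cite{ABKKW}: in each election with three complete votes, there is a set $D_0$ of at most three candidates such that every $c\notin D_0$ has $N(c,d)\le1$ for some $d\in D_0$. The unique-winner case of the next lemma amounts to an observation made in~\cite{SC}.

\begin{lemma}\label{lem:cert}
If $p$ wins a Maximin election with $n\le3$ voters, then $p$ has a certificate of size at most~$7$.
\end{lemma}

\begin{proof}
If $\MM(p)>n/2$, then $N(c,p)<n/2<\MM(p)$ for each $c\ne p$, so $\{p\}$ is a certificate. The top candidate of any vote has score at least~$1$, and hence $\MM(p)\ge1$. It remains to treat the case where $\MM(p)=1$ and $n\in\{2,3\}$.

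Since $\MM(p)<n$, some vote has a top candidate other than~$p$. That candidate has score at least~$1$, so we must be in the co-winner model. If $n=2$, then $N(c,p)\le1$ for each $c\ne p$, and $\{p\}$ is again a certificate. If $n=3$, take the set $D_0$ given by the theorem of Alon et al. Each $c\in D_0$ has score at most $\MM(p)=1$, so there is a candidate $c'\ne c$ with $N(c,c')\le1$. Then $\{p\}\cup D_0\cup\{c':c\in D_0\}$ is a certificate.
\end{proof}

The next lemma says that once we fix the relative order of a few candidates, all of them can be moved up at the same time.

\begin{lemma}\label{lem:push}
Suppose that a partial vote has a linear extension in which the candidates $d_1,\dots,d_j$ appear in this order. Then we can compute in polynomial time such an extension with the following property: any candidate that it puts above some $d_i$ is above $d_i$ in all such extensions.
\end{lemma}

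\begin{proof}
Let $T_i$ consist of $d_1,\dots,d_i$ and of all candidates that the partial vote puts above one of them, and let $T_0=\emptyset$. In every extension with the given order, all of $T_i\setminus\{d_i\}$ is above~$d_i$. In particular, $d_i\notin T_{i-1}$. Moreover, the partial vote puts each other member of $T_i\setminus T_{i-1}$ above~$d_i$.

List the sets $T_1\setminus T_0,\dots,T_j\setminus T_{j-1}$ and then the remaining candidates, ordering each group consistently with the partial vote. Since each $T_i$ is closed upwards, we get a linear extension. In it, the candidates above $d_i$ are exactly those of $T_i\setminus\{d_i\}$.
\end{proof}

\begin{theorem}\label{thm:mm-easy}
For at most three voters, \PW{} and \AC{} for Maximin are solvable in polynomial time.
\end{theorem}

\begin{proof}
For \PW, we try each set $D$ of at most seven candidates containing~$p$, together with each choice of a linear order on $D$ for every vote. We discard the choice if one of these orders creates a cycle with its partial vote. Otherwise, we complete the votes by Lemma~\ref{lem:push} and check whether $p$ wins. There are $O(m^6)$ choices.

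Suppose that $p$ wins in some completion. Take a certificate $D$ as in Lemma~\ref{lem:cert}, and the orders that this completion induces on~$D$. When we pass to the completion built for this choice, $N(d,c)$ does not decrease for any $d\in D$ and $c\ne d$. Thus $\MM(p)$ does not decrease and $N(c,d)$ does not increase. So $D$ remains a certificate, and the algorithm accepts.

For \AC, suppose that adding a set $B$ makes $p$ win, and let $D$ be a certificate of size at most seven. Removing the candidates of $B\setminus D$ does not decrease $\MM(p)$ and changes no pairwise contest, so $D$ remains a certificate. Hence it suffices to try all sets of at most $\min\{b,6\}$ unregistered candidates.
\end{proof}

\subsection{Four or More Voters}\label{sec:mm-hard}

Fix $n\ge4$. We say that $d$ \emph{crushes} $c$ if $N(c,d)\le1$. Thus $\MM(c)\le1$ if and only if some candidate crushes~$c$. To show that $d$ does not crush~$c$, it suffices to name two votes in which $c$ is above~$d$.

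\subsubsection{A cyclic frame}

A \emph{core} consists of disjoint candidate sets $A$ and $X\ne\emptyset$, and of votes $R_1,\dots,R_n$ over $A\cup X$ such that $R_1$ has all of $X$ above all of~$A$. We write $R_1|_X$ and $R_1|_A$ for the restrictions of $R_1$ to these sets.

\begin{definition}\label{def:frame}
The \emph{framed election} of a core has the additional candidates $h_1,\dots,h_{n-2}$ and~$p$. Disregarding~$p$, its votes are
\[
\begin{array}{ll}
\text{vote }1: & R_1|_X,\ h_1,\dots,h_{n-2},\ R_1|_A;\\[2pt]
\text{vote }i\text{ for }2\le i\le n: & h_{i-1},\dots,h_{n-2},\ R_i,\ h_1,\dots,h_{i-2}.
\end{array}
\]
Here nothing follows $R_2$ and nothing precedes~$R_n$. In the unique-winner model, we put $p$ first in votes~1 and~2, and last in all other votes. In the co-winner model, we put $p$ first in vote~1, and last in all other votes.
\end{definition}

\begin{lemma}\label{lem:frame}
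For a core with complete votes, $p$ wins the framed election if and only if each candidate in $X$ is crushed by some candidate in $A\cup X$.
\end{lemma}

\begin{proof}
We have $\MM(p)=2$ in the unique-winner model, and $\MM(p)=1$ in the co-winner model. In either case, $p$ wins if and only if every other candidate is crushed. Candidates outside $X\cup\{p\}$ are always crushed:
\begin{itemize}
\item $h_1$ is above the candidates of $X$ only in vote~2;
\item for $j\in[n-3]$, candidate $h_{j+1}$ is above $h_j$ only in vote~$j+2$;
\item the candidates of $A$ are above $h_{n-2}$ only in vote~$n$.
\end{itemize}
A candidate in $X$ is above each $h_j$ in votes~1 and~$n$, and above $p$ in votes~3 and~4. So only a candidate in $A\cup X$ can crush it.
\end{proof}

\subsubsection{Possible winners}

\begin{theorem}\label{thm:mm-pw}
For each fixed $n\ge4$, \PW{} for Maximin is $\NP$-complete for $n$ voters.
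\end{theorem}

\begin{proof}
We reduce from \textsc{SAT} with at most three occurrences of each variable, which is $\NP$-complete~\cite{Tov}. We may assume that the formula has at least one clause, that no clause is empty or contains a variable twice, and that each variable occurs with both signs. After negating some variables, each variable has exactly one positive occurrence.

\head{Candidates.}
Let the variables be $z_1,\dots,z_r$, and let there be $q$ clauses. The set $X$ has one candidate for each occurrence of a variable in a clause. We denote by $K_j\subseteq X$ the set of occurrences in the $j$-th clause, by $x_t$ the positive occurrence of~$z_t$, and by $Y_t$ the set of its negative occurrences. Let $A=\{a_t,\bar a_t:t\in[r]\}$. We call $\{a_t,\bar a_t,x_t\}\cup Y_t$ the \emph{group} of~$z_t$.

\head{Preferences.}
We define two blocks on the group of~$z_t$. The block $Z_t$ is the partial order made of the two chains
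\[
x_t,\ \bar a_t\qquad\text{and}\qquad\fw{Y_t},\ a_t,
\]
with no relations between the chains. The block $Z'_t$ is the linear order $a_t,\bar a_t,x_t,\bw{Y_t}$. The core is
\[
\begin{array}{ll}
R_1: & K_1,\dots,K_q,\ \fw{A};\\[2pt]
R_2: & \fw{A},\ K_q,\dots,K_1;\\[2pt]
R_3: & Z_1,\dots,Z_r;\\[2pt]
R_4: & Z'_r,\dots,Z'_1;\\[2pt]
R_5,\dots,R_n: & \fw{A},\ X.
\end{array}
\]
Note that the blocks $K_j$ and $X$ are unordered. Our instance is the framed election of this core. Its completions are exactly the framed elections of the completions of the core. By Lemma~\ref{lem:frame}, we need to show that the formula is satisfiable if and only if the core has a completion in which every occurrence is crushed.

\head{Direction ``$\Longrightarrow$'':}
Fix a satisfying assignment, and call an occurrence true or false according to the value of its literal. We complete $Z_t$ to
\[
\fw{Y_t},\ a_t,\ x_t,\ \bar a_t\quad\text{if $z_t$ is true,}\qquad\qquad
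x_t,\ \bar a_t,\ \fw{Y_t},\ a_t\quad\text{if $z_t$ is false.}
\]
In each unordered block, we put the true occurrences above the false ones.

If $z_t$ is true, then $x_t$ is above $a_t$ only in vote~1. If $z_t$ is false, then each member of $Y_t$ is above $\bar a_t$ only in vote~1. So all true occurrences are crushed.

Let $x$ be a false occurrence, and let $x'$ be a true occurrence in the same clause. They lie in different groups, so $x$ is above $x'$ in exactly one of votes~3 and~4. In all other votes $x'$ is above~$x$. Hence $x'$ crushes~$x$.

\head{Direction ``$\Longleftarrow$'':}
Fix a completion of the core in which every occurrence is crushed. Call an occurrence \emph{selected} if it is crushed by a candidate of its own group.

\begin{claim}\label{clm:clause}
Each clause contains a selected occurrence.
\end{claim}

\begin{proof}[Claim proof]
Let $x$ be the highest member of $K_j$ in vote~1, and let $d\in A\cup X$ lie outside the group of~$x$. Then $x$ is above $d$ in one of votes~3 and~4. If $d\in A\cup K_j$, then $x$ is also above $d$ in vote~1. Otherwise $d$ occurs in another clause, and $x$ is above $d$ in one of votes~1 and~2. So $d$ does not crush~$x$, and therefore $x$ is selected.
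\end{proof}

\begin{claim}\label{clm:var}
If $x_t$ is selected, then no member of $Y_t$ is selected.
\end{claim}

\begin{proof}[Claim proof]
An occurrence of $z_t$ is above $a_t$ and $\bar a_t$ in vote~1. It is also above any other given occurrence of $z_t$ in one of votes~1 and~2, as the two lie in different clauses. Hence a member of the group can crush an occurrence of $z_t$ only by being above it in both votes~3 and~4.

In $Z'_t$, only $a_t$ and $\bar a_t$ are above~$x_t$, and $Z_t$ puts $x_t$ above~$\bar a_t$. So if $x_t$ is selected, then $a_t$ is above $x_t$ in vote~3. This forces $Z_t$ to be completed to $\fw{Y_t},a_t,x_t,\bar a_t$. Consequently, within the group, a member of $Y_t$ is preceded in vote~3 only by members of~$Y_t$. All of these follow it in vote~4, so it is not selected.
\end{proof}

Set $z_t$ to true if and only if $x_t$ is selected. By Claim~\ref{clm:var}, every selected occurrence is then true. By Claim~\ref{clm:clause}, the assignment satisfies the formula.
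\end{proof}

In the \textsc{Swap Bribery} problem, the votes are complete, each voter charges a given price for exchanging a given pair of adjacent candidates, and the aim is to make $p$ win within a budget. Elkind et al.~\cite{EFS} reduce \PW{} to it without changing the number of voters: extend each vote arbitrarily, let a swap cost $0$ if the pair was incomparable and $1$ otherwise, and set the budget to~$0$. Theorems~\ref{thm:borda-hard} and~\ref{thm:mm-pw} therefore have the following consequence.

\begin{corollary}
\textsc{Swap Bribery} is $\NP$-hard for Borda with any fixed number $n\ge2$ of voters, and for Maximin with any fixed number $n\ge4$ of voters.
\end{corollary}

\subsubsection{Adding candidates}

The first four votes of our last core adapt the profile that Schlotter and Cechl\'arov\'a~\cite{SC} use for candidate nomination with four voters.

\begin{theorem}\label{thm:mm-ac}
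For each fixed $n\ge4$, \AC{} for Maximin is $\NP$-complete for $n$ voters.
\end{theorem}

\begin{proof}
We reduce from \textsc{Vertex Cover}. Let the input be a graph with vertex set $U=\{u_1,\dots,u_r\}$ and edge set $E=\{e_1,\dots,e_q\}\ne\emptyset$, and an integer~$k$.

\head{Candidates.}
Let $I$ be the set of all \emph{incidences}, that is, of pairs $(u,e)$ where $u$ is an endpoint of~$e$. We write $I(u)$ and $I(e)$ for the sets of incidences involving a vertex $u$ and an edge~$e$, respectively. The core has $A=U$ and $X=I\cup E$.

\head{Preferences.}
The votes of the core are
\[
\begin{array}{ll}
R_1: & \fw{I(e_1)},e_1,\ \dots,\ \fw{I(e_q)},e_q,\ \fw{U};\\[3pt]
R_2: & \fw{U},\ \bw{I(e_q)},e_q,\ \dots,\ \bw{I(e_1)},e_1;\\[3pt]
R_3: & u_1,\fw{I(u_1)},\ \dots,\ u_r,\fw{I(u_r)},\ \fw{E};\\[3pt]
R_4: & \bw{E},\ u_r,\bw{I(u_r)},\ \dots,\ u_1,\bw{I(u_1)};\\[3pt]
R_5,\dots,R_n: & \fw{U},\ \fw{I},\ \fw{E}.
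\end{array}
\]
In the framed election, the candidates of $U\cup I$ are unregistered and all others are registered. The budget is $q+k$.

\begin{claim}\label{clm:crush}
Within the core, an edge $e$ is crushed exactly by the members of $I(e)$, and an incidence $(u,e)$ is crushed exactly by~$u$.
\end{claim}

\begin{proof}[Claim proof]
An edge $e$ is above the members of $I(e)$ only in vote~4. It is above
\begin{itemize}
\item each vertex in votes~1 and~4;
\item each incidence outside $I(e)$ in vote~4 and in one of votes~1 and~2;
\item each other edge in one of votes~1 and~2 and in one of votes~3 and~4.
\end{itemize}
An incidence $(u,e)$ is above $u$ only in vote~1. It is above
\begin{itemize}
\item each other vertex in vote~1 and in one of votes~3 and~4;
\item each other incidence in one of votes~1 and~2 and in one of votes~3 and~4;
\item each edge in vote~3 and in at least one of votes~1 and~2.\qedhere
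\end{itemize}
\end{proof}

Adding a set $B\subseteq U\cup I$ yields the framed election of the core restricted to $E\cup B$. By Lemma~\ref{lem:frame} and Claim~\ref{clm:crush}, $p$ wins this election if and only if $B$ contains an incidence of every edge, as well as the vertex of every incidence in~$B$.

Such a set contains at least $q$ incidences, and its vertices form a vertex cover. So if $|B|\le q+k$, then the graph has a vertex cover of size at most~$k$. Conversely, given such a cover, we obtain a suitable set $B$ of size at most $q+k$ by adding to it, for each edge~$e$, one incidence $(u,e)$ with $u$ in the cover.
\end{proof}

Theorems~\ref{thm:mm-easy}, \ref{thm:mm-pw} and~\ref{thm:mm-ac} together give Theorem~\ref{thm:maximin}.

\section{Conclusions and future research}

We have determined the least number of voters that makes it hard to recognize possible winners: it is two for Borda and four for Maximin. Four is also the threshold for controlling Maximin elections by adding candidates.

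Theorems~\ref{thm:borda-hard} and~\ref{thm:harmonic} show that the classification of scoring rules in~\cite{BD,BR} changes once the number of voters is fixed, even among rules with strictly decreasing scores. We do not have a full classification for this setting. Which scoring rules make \PW{} tractable for every fixed number of voters?

A second question concerns the shape of the partial votes. The reduction for Borda leaves large sets of candidates pairwise incomparable. It would be interesting to know the complexity for two voters when both votes are weak orders, that is, rankings with ties.

\end{document}
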